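# Small positivity tests and bounded realizations for planar electrical networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon and Wilson recognized the response matrices of well-connected circular planar networks by $\binom n2$ strict inequalities. For arbitrary circular planar networks, the classical description uses exponentially many minors. We replace it by fewer than $4n^3$ explicit inequalities, and obtain similar tests for totally nonnegative matrices and Grassmannians. We then show that no such test, of any size, exists once a node is placed inside the disk. Finally, we prove that a network on an annulus with $n$ outer and two inner nodes is equivalent to one with $O(n^5)$ edges. For more inner nodes, we reduce the size problem to annuli with equally many nodes on both circles.

## 1. Introduction

A *network* is a finite graph with conductances $c_{uv}>0$ and a set of distinguished vertices, called *nodes*. Loops, and components containing no node, are always discarded. For a function $f$ on the vertices, put
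$$\Delta f(u)=\sum_{v\sim u}c_{uv}\,(f(u)-f(v)).$$
Any values at the nodes extend uniquely to a function with $\Delta f=0$ at all other vertices. The *response matrix* $\Lambda$ sends these values to the values of $\Delta f$ at the nodes. Networks with the same response matrix are *equivalent*.

A network is *circular planar* if it is embedded in a disk with its nodes on the boundary. A *circular pair* $(P;Q)$ consists of distinct nodes $p_1,\dots,p_k,q_k,\dots,q_1$ in cyclic order, and its *circular minor* is $(-1)^k\det(\Lambda_{p_iq_j})$. The network is *well-connected* if all its circular minors are positive. The following facts are due to Colin de Verdière, Gitler and Vertigan [6] and to Curtis, Ingerman and Morrow [7].

**Theorem 1.1.**

(a) *A symmetric matrix with zero row sums is the response matrix of a circular planar network if and only if all its circular minors are nonnegative.*

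(b) *The minor of $(P;Q)$ is nonzero if and only if $P$ is joined to $Q$ by $k$ disjoint paths passing through no other node.*

(c) *A circular planar network with $N$ nodes is equivalent to one with at most $\binom N2$ edges.*

(d) *At a well-connected network, the differential of the map from conductances to response matrices is onto the space of symmetric matrices with zero row sums.*

For (d), recall that the moves which reduce a network to a critical one act on conductances as submersions, and that the response map of a critical graph is a diffeomorphism onto its image.

Kenyon and Wilson [13] showed that $\binom n2$ central minors suffice to test well-connectedness. They expanded contiguous minors in central minors by means of domino tilings, and Lai [14] extended this expansion to semicontiguous minors. The central minors have since been placed in a Grassmannian cluster [4].

These results leave two questions.

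The first concerns networks that are not well-connected. Central minors may then vanish, and the Laurent expansions give no information. The recovery algorithm of [7] branches according to its input. The Bröcker–Scheiderer theorem (see [2]) implies that about $n^4/8$ polynomial inequalities suffice, but it does not supply an explicit list. *Is there a short explicit list of inequalities describing all circular planar networks?*

The second concerns nodes that do not all lie on one face. Lam and Pylyavskyy [16] and Kenyon [12] studied the annulus using richer data, namely the response on the universal cover or with a connection. For the ordinary response matrix, even a bound like Theorem 1.1(c) is problematic, since facial local moves leave arbitrarily large irreducible graphs [5]. With one interior node, Alexandr, Burks, Chepuri and Commins [1] added a move at a pendant node, and their description of irreducible medial graphs gives a quadratic bound. We know of no earlier bound for two inner nodes. *Which parts of Theorem 1.1 survive on an annulus?*

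We answer the first question completely and the second in part. Section 2 states the results, Section 3 collects the tools, and Section 4 contains the proofs. Section 5 describes the case we could not settle.

## 2. The main results

Let $X$ be a real $k\times N$ matrix of rank $k$, where $0<k<N$. We call $X$ *nonnegative* if all its maximal minors $\Delta_I(X)$ are nonnegative.

Index the columns by $0,\dots,N-1$, and put $d=k(N-k)$ and $K_0=\{0,\dots,k-1\}$. For $k$-subsets $I,K$, define
$$|I|=\sum_{i\in I}i-\binom k2\in[0,d],\qquad p_{IK}=\det\Big(\binom ij\Big)_{i\in I,\,j\in K}.$$
The integer $p_{IK}$ is nonnegative, and it vanishes unless $K\le I$ componentwise [10]. By the Vandermonde formula, $p_{IK_0}>0$. For each $k$-subset $J$, let
$$f_J(t)=\sum_{I,K}\Delta_I(X)\,p_{IK}\,p_{JK}\;t^{|I|+|J|-2|K|}(1-t)^{|K|}.\tag{2.1}$$
This polynomial has degree at most $2d$, and $f_{K_0}(t)=\sum_I\Delta_I(X)p_{IK_0}t^{|I|}$.

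The *test forms* of $X$ are:

- the $d+1$ coefficients of $f_{K_0}$ in the monomial basis;
- for each of the other $N-1$ cyclic intervals $J$ of size $k$, the $2d+1$ coefficients of $f_J$ in the basis $t^a(1-t)^{2d-a}$.

There are at most $N(2d+1)$ test forms. Each is a nonnegative integer combination of maximal minors, as one sees by multiplying the terms of (2.1) by powers of $t+(1-t)$.

**Theorem 2.1.** *The matrix $X$ is nonnegative if and only if all its test forms are nonnegative.*

The minors themselves admit no such saving: for any $I$, there is a matrix with just two nonzero maximal minors, of which only $\Delta_I$ is negative. The minors of a $p\times q$ matrix are the maximal minors of a suitable $p\times(p+q)$ matrix. Hence total nonnegativity is described by at most $(p+q)(2pq+1)$ inequalities, each linear in the minors.

The closest earlier result is Karp's [11], which characterizes totally nonnegative complete flags by their Wronskians. Our $f_{K_0}$ is a Wronskian, up to a constant factor. Moving a point into the totally positive part along a one-parameter family is an idea of Whitney [20], also used in [9].

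Now let $\Lambda$ be a symmetric $n\times n$ matrix with zero row sums, $n\ge2$. Let $X(\Lambda)$ be the $(n-1)\times2n$ matrix, with columns numbered $1,\dots,2n$, whose row $i$ has

- $(-1)^{i+j}\Lambda_{ij}$ in column $2j-1$, for each $j$;
- $1$ in columns $2i-2$ and $2i$;
- zeros elsewhere.

For $i=1$, the entry in "column $0$" is replaced by $(-1)^n$ in column $2n$.

**Theorem 2.2.** *The matrix $\Lambda$ is the response matrix of a circular planar network if and only if the test forms of $X(\Lambda)$ are nonnegative. These are fewer than $4n^3$ inequalities, each linear in the minors of $\Lambda$.*

An *$(n,m)$-network* is a network embedded in an annulus, with $n$ nodes on the outer circle and $m$ nodes on the inner circle. Let $S_{n,m}$ be the set of response matrices of these networks. Let $s(n,m)\in\mathbb N\cup\{\infty\}$ be the least $s$ such that every matrix in $S_{n,m}$ is realized by an $(n,m)$-network with at most $s$ edges.

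**Theorem 2.3.** *For all $n\ge m\ge1$,*
$$s(n,m)\le s(m,m)+7(n+1)^5.$$
*In particular, $s(n,2)\le 7(n+1)^5+6$. The set $S_{n,2}$ is closed and semialgebraic, and membership of a rational matrix in it is decidable.*

Thus $S_{n,2}$ is described by a finite Boolean combination of inequalities. A test like Theorem 2.2, however, cannot exist.

**Theorem 2.4.** *For $n\ge4$ and $m\ge1$, the set $S_{n,m}$ is not the solution set of any finite system of polynomial inequalities, strict or weak.*

## 3. Lam's embedding and two peeling lemmas

**Theorem 3.1** (Lam [15]; Bychkov, Gorbounov, Kazakov and Talalaev [3]). *A symmetric matrix $\Lambda$ with zero row sums is the response matrix of a circular planar network if and only if $X(\Lambda)$ is nonnegative.*

We explain how this form follows from the cited results. By [3, Section 3.1], the row space of $X(\Lambda)$ is the image of the network under Lam's embedding. The minor in columns $2,4,\dots,2n-2$ equals $1$. This gives one direction.

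For the other, Lam identifies the *cactus networks*, in which nodes may be glued together, with the totally nonnegative points of a linear section of the Grassmannian. Every $X(\Lambda)$ lies in this section, because response matrices are Zariski dense. The minor just mentioned is nonzero exactly when no nodes are glued. Finally, the row space of $X(\Lambda)$ determines $\Lambda$.

Up to signs of coordinates, this row space consists of the vectors
$$\big((\Lambda f)_j,\ f_j-f_{j+1}\big)_{j=1}^n,\qquad f\in\mathbb R^n,\tag{3.1}$$
with indices modulo $n$. The orthogonal complement of a totally nonnegative subspace becomes totally nonnegative when alternate coordinates change sign. So, for a circular planar network, the vectors (3.1) are, up to signs of coordinates, exactly the linear relations among the columns of some nonnegative matrix.

A *reweighted minor* of a network is obtained by deleting and contracting edges, without identifying two nodes, and then choosing arbitrary positive conductances.

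**Lemma 3.2.** *The response matrices of the reweighted minors of a fixed network form a closed set. They are the limits of the response matrices obtained by reweighting the network itself.*

*Proof.* Suppose the conductances converge in $[0,\infty]$ while the response matrices stay bounded. No path of edges with limit $\infty$ joins two nodes. Contract these edges and delete those with limit $0$.

For fixed values $f$ at the nodes, $f^T\Lambda f$ is the minimum energy of an extension of $f$. Testing with the minimizer for the minor bounds the upper limit of these energies by the energy of the minor. For the lower limit, take a convergent subsequence of minimizers, which are bounded by the maximum principle. Their limit is constant across contracted edges, which gives the opposite bound. Thus the responses converge to that of the minor. Both assertions follow. ∎

Let $X$ be a nonnegative matrix with columns $v_1,\dots,v_P$. A *relation* is a vector $\rho$ with $\sum\rho_pv_p=0$, and a *covector* is a vector in the row space. The *hull* of a nonzero vector is the smallest interval containing its support. A relation is *minimal* if every relation supported in its hull is a multiple of it.

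The next lemma is the bridge removal of Postnikov [19] and Lam [15]. We include a proof in the form we need.

**Lemma 3.3.** *Let $\rho$ be a minimal relation with hull $[a,b]$, where $a<b$. Suppose no covector has support $\{a+1\}$. Then for some $\alpha\ge0$, replacing $v_{a+1}$ by $v'=v_{a+1}-\alpha v_a$ keeps the matrix nonnegative, and $v'\in\operatorname{span}(v_{a+2},\dots,v_b)$.*

*Proof.* By minimality $v_a\neq0$, and by hypothesis the columns other than $v_{a+1}$ span. So there is a largest $\alpha$ for which the new matrix is nonnegative. For this $\alpha$, some set $I$ avoiding $a,a+1$ indexes a basis of a hyperplane $H$ that contains $v'$ but not $v_a$.

Suppose $v'\notin\operatorname{span}(v_{a+2},\dots,v_b)$. When $\rho$ is rewritten in the new columns, the coefficient of $v_a$ must be nonzero. Hence $v_q\notin H$ for some $q\in[a+2,b]$. Also, the expansion of $v'$ in the basis of $H$ involves some $r\in I\setminus[a,b]$.

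Put $S=I\setminus\{r\}$. The indices $a,a+1,q,r$ are in cyclic order, so the minors of the new matrix satisfy
$$\Delta_{S,a,q}\,\Delta_{S,a+1,r}=\Delta_{S,a,a+1}\,\Delta_{S,q,r}+\Delta_{S,a,r}\,\Delta_{S,a+1,q}.$$
Both $S\cup\{a+1\}$ and $S\cup\{r\}$ index bases of $H$. Thus the left side is zero and the right side is positive, a contradiction. ∎

**Lemma 3.4.** *Let $J=[j+1,j+R]$, with $j+R<P$. Let $\rho^1,\dots,\rho^R$ be minimal relations whose hulls $[a_q,b_q]$ contain $J$, with $a_1<\dots<a_R$. Suppose no nonzero covector is supported on at most $R+1$ consecutive positions of $[a_1,j+R+1]$. Then the restrictions of $\rho^1,\dots,\rho^R$ to $J$ are linearly independent.*

*Proof.* We use induction on $R$. Apply Lemma 3.3 to $\rho^R$ successively at $p=a_R,\dots,j+R-1$.

At any stage, an original covector $h$ and the corresponding new covector $h'$ satisfy $h_{i+1}=h'_{i+1}+\alpha_ih'_i$ at the modified positions, and agree elsewhere. So the hull of $h$ extends at most one position beyond that of $h'$, on the right. Hence Lemma 3.3 applies at every step. At the end, no nonzero covector is supported on at most $R$ consecutive positions of $[a_1,j+R]$.

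The step at $p$ changes a relation only by $\rho_p\mapsto\rho_p+\alpha_p\rho_{p+1}$. This acts invertibly on restrictions to $J$. For $q<R$, it preserves the hull and the minimality of $\rho^q$. It turns $\rho^R$ into a minimal relation with hull $[p+1,b_R]$.

At the end, the restriction of $\rho^R$ to $J$ is nonzero only in the last position. By induction, the other relations are independent on the remaining positions. ∎

## 4. Proofs of the main results

*Proof of Theorems 2.1 and 2.2.* Necessity is clear, so assume the test forms are nonnegative. Let
$$E(t)=\Big(\binom ijt^{i-j}\Big)_{0\le i,j<N},\qquad X_t=X\,E(t)\,\operatorname{diag}\big((1-t)^j\big)_{0\le j<N}\,E(t)^T.$$
Then $X_0=X$, and the Cauchy–Binet formula gives
$$\Delta_J(X_t)=(1-t)^{\binom k2}f_J(t).$$

Among the sets $I$ with $\Delta_I(X)\ne0$, the lexicographically first is the unique one with smallest $|I|$. So $f_{K_0}$ is not the zero polynomial. Its coefficients are nonnegative, hence $f_{K_0}(1)>0$. By (2.1),
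$$f_J(1)=p_{JK_0}\,f_{K_0}(1)>0\quad\text{for every }J.$$
When $J$ is a cyclic interval, the test then gives $f_J>0$ on all of $(0,1]$.

Suppose some $f_J$ vanishes in $(0,1)$, and let $t_0$ be the largest zero of any of them there. Then $X_{t_0}$ is nonnegative, and its minors on cyclic intervals are positive. These minors form its Grassmann necklace, which determines which minors vanish [18, 19]. It is the necklace of the uniform matroid, so all maximal minors of $X_{t_0}$ are positive. This contradicts the choice of $t_0$.

Thus every $f_J$ is positive on $(0,1)$. Letting $t\to0$ proves Theorem 2.1.

Theorem 2.2 follows from Theorem 3.1, with $N=2n$ and $d=n^2-1$. ∎

We turn to the annulus. Call a matrix in $S_{n,m}$ *generic* if

1. its $n\times m$ outer–inner block has rank $m$, and
2. all circular minors of its inner–inner block are nonzero.

The universal cover of the annulus is a strip. We number the lifted outer nodes by the integers. The boundary arcs between consecutive nodes are called *gaps*.

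**Proposition 4.1.** *Let $G$ be an $(n,m)$-network with $n>m\ge1$ and generic response. Suppose the differential of the response map is not onto at $G$. Then, after subdividing edges, there is a curve in the strip with the following properties:*

- *it joins two outer gaps that have $k\le4n^2+2n$ outer nodes between them;*
- *it meets the lifted graph only in vertices, and at most $k-1$ times.*

*Proof.* Fix an arc across the annulus that avoids the vertices and crosses edges transversally. Subdivide the edges at the crossings. This changes neither the response nor the image of its differential.

**Step 1: an orthogonality relation.** Let $x_a$ be the harmonic extension of the indicator function of the node $a$. Put $x(u)=(x_a(u))_a\in\mathbb R^{n+m}$. Then
$$\partial\Lambda/\partial c_{uv}=(x(u)-x(v))(x(u)-x(v))^T.$$
So there is a nonzero symmetric matrix $\omega$ with zero diagonal such that the form $\langle\xi,\eta\rangle=\xi^T\omega\eta$ satisfies
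$$\langle x(u)-x(v),\,x(u)-x(v)\rangle=0\quad\text{on every edge}.$$

The function $q(u)=\langle x(u),x(u)\rangle$ therefore satisfies $\Delta q(u)=2\langle x(u),\Delta x(u)\rangle$. It is harmonic off the nodes and zero at the nodes, so it vanishes identically. Hence
$$\langle x(u),x(v)\rangle=0\quad\text{whenever }u=v\text{ or }u\sim v.\tag{4.1}$$
We regard $x$ as a periodic function on the lifted graph $\widetilde G$.

**Step 2: a shortest solution.** Let $\mathcal H$ be the space of finitely supported functions $\varphi$ on $\widetilde G$ that vanish at the inner nodes and satisfy $\Delta\varphi=0$ except at outer nodes.

Let $V$ be the vertex set of $G$. On $L$ consecutive fundamental domains there are $L(|V|-m)$ unknowns and at most $(L+O(1))(|V|-n)$ equations. Since $n>m$, we get $\mathcal H\neq0$.

Define $\rho(\varphi)\in\mathbb R^{\mathbb Z}$ by
$$\rho_{2j-1}=\Delta\varphi(j),\qquad\rho_{2j}=\varphi(j)-\varphi(j+1).$$
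If $\rho(\varphi)=0$, then $\varphi$ vanishes at all nodes and has zero energy, so $\varphi=0$. Choose a nonzero $\varphi\in\mathcal H$ for which the hull $[a,b]$ of $\rho(\varphi)$ has the least possible size $\ell=b-a+1$.

**Step 3: a transformation that shortens solutions.** The construction is a linearized form of the discrete Moutard transformation [8, 17].

Consider the vector-valued flow $c_{uv}(\varphi(u)x(v)-\varphi(v)x(u))$ from $u$ to $v$. It has finite support. Its net outflow at $u$ is $x(u)\Delta\varphi(u)-\varphi(u)\Delta x(u)$, which is zero except at outer nodes. So its flux $\Theta(F)$, across a curve from an inner gap to a face $F$, depends only on $F$.

Let $w_1,\dots,w_r$ be the neighbors of $u$ in rotational order, with conductances $c_1,\dots,c_r$. Let $F_0,\dots,F_r$ be the faces passed on the way around $u$. With a fixed choice of orientation,
$$\Theta(F_i)-\Theta(F_{i-1})=c_i\big(\varphi(u)x(w_i)-\varphi(w_i)x(u)\big).$$
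By (4.1), the number $\psi(u)=\langle x(u),\Theta(F_i)\rangle$ does not depend on $i$. Again by (4.1),
$$\psi(w_i)=\langle x(w_i),\Theta(F_0)\rangle+\varphi(u)\sum_{h<i}c_h\langle x(w_i),x(w_h)\rangle.$$
Summing over $i$ gives
$$\Delta\psi(u)=\langle\Delta x(u),\Theta(F_0)\rangle-\tfrac12\varphi(u)\langle\Delta x(u),\Delta x(u)\rangle.\tag{4.2}$$
The potential $\Theta$ vanishes along the inner boundary and far to the left and right. Hence $\psi\in\mathcal H$.

Let $\theta_j$ be the value of $\Theta$ at the gap between $j$ and $j+1$. We orient the strip so that
$$\theta_j-\theta_{j-1}=x(j)\Delta\varphi(j)-\varphi(j)\Delta x(j).\tag{4.3}$$
We have $\psi(j)=\langle x(j),\theta_{j-1}\rangle=\langle x(j),\theta_j\rangle$. If $\varphi(j)=0$, then (4.1) and (4.2) also give
$$\Delta\psi(j)=\langle\Delta x(j),\theta_{j-1}\rangle=\langle\Delta x(j),\theta_j\rangle.$$

Now look at the left end of the hull.

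- If $a=2j-1$, then $\varphi(i)=0$ for $i\le j$ and $\theta_i=0$ for $i<j$. So $\psi(i)=\Delta\psi(i)=0$ for $i\le j$.
- If $a=2j$, then $\varphi(i)=0$ and $\theta_i=0$ for $i\le j$. So $\psi(i)=0$ for $i\le j+1$, and $\Delta\psi(i)=0$ for $i\le j$.

In both cases $\rho(\psi)_p=0$ for $p\le a$. Symmetrically, $\rho(\psi)_p=0$ for $p\ge b$. The choice of $\varphi$ forces $\psi=0$. In particular, $\langle x(j),\theta_j\rangle=0$ for all $j$.

Fix an outer node $i$, and put $y(u)=\langle x(i),x(u)\rangle$. Since $x$ is periodic, $\langle x(i),\theta_{i+qn}\rangle=0$ for all integers $q$. Sum (4.3) over each of two consecutive periods, pair with $x(i)$, and subtract. We obtain
$$\sum_{j=i+1}^{i+n}\Big(y(j)\big[\Delta\varphi(j+n)-\Delta\varphi(j)\big]-\Delta y(j)\big[\varphi(j+n)-\varphi(j)\big]\Big)=0.\tag{4.4}$$
The same identity holds for every deck translate of $\varphi$, and hence for their linear combinations.

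**Step 4: the shortest solution has $\ell<8n^2+4n$.** Suppose otherwise. Put $R=4n$ and $J=[2i+1,2i+4n]$. A deck translation shifts $\rho$ by $2n$. So there are $R$ translates of $\varphi$ whose hulls contain $J$.

Cut the strip along two lifts of the fixed arc, far from the supports of these translates. This gives a finite circular planar network $D$. Its nodes are the lifted nodes in it and the vertices on the two cuts.

The vectors (3.1) of $D$ that are supported in the interior of the outer side are exactly vectors $\rho(\varphi')$ with $\varphi'\in\mathcal H$ supported in $D$. Indeed, the potential is constant on the remaining nodes and carries no current there. We can subtract this constant and extend by zero.

By the discussion after Theorem 3.1, and up to signs of coordinates, our translates give relations among the columns of a nonnegative matrix. They are minimal. Otherwise, cancelling a first coordinate would produce a shorter element of $\mathcal H$.

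Up to the same signs, a covector of this matrix is a vector $(h_j,h_j^*)_j$ orthogonal to all the vectors (3.1). This means
$$(\Lambda^Dh)_j=h^*_{j-1}-h^*_j\quad\text{for all }j.$$
Suppose such a vector is nonzero and supported on at most $R+1$ consecutive positions in the interior of the outer side. Then the harmonic extension of $h$ gives a nonzero element of $\mathcal H$ whose hull has size at most $R+3<\ell$. This is impossible.

Lemma 3.4 now shows that combinations of the translates realize every vector on $J$. Thus the $2n$ bracketed quantities in (4.4) can be prescribed independently. Hence $y(j)=\Delta y(j)=0$ at all outer nodes.

The first equality says $\omega_{ij}=0$ for outer $j$. The second then says $\sum_z\Lambda_{jz}\omega_{iz}=0$ for outer $j$, where $z$ runs over the inner nodes. By genericity, row $i$ of $\omega$ is zero. Since $i$ was arbitrary, $\omega$ is supported on the inner nodes.

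Let $g=\sum_{z\text{ inner}}x_z$. On the subgraph of $G$ where $g>0$, use the conductances $c_{uv}g(u)g(v)$, and take the inner nodes as nodes. This network is circular planar. Its harmonic extensions are the functions $x_z/g$, and its off-diagonal response entries are the $\Lambda_{zz'}$. By genericity it is well-connected. By (4.1), $\omega$ annihilates the image of its differential. Theorem 1.1(d) gives $\omega=0$, a contradiction.

**Step 5: the curve.** Let $A$ be the smallest interval of outer nodes outside which $\varphi$ and $\Delta\varphi$ vanish on the outer boundary. Put $k=|A|$. Then $2k-1\le\ell$, so $k\le4n^2+2n$.

Take a large disk $D$ as above, and let $B$ be the set of its nodes outside $A$. The nonzero vector $\varphi|_A$ lies in the kernel of the block $\Lambda^D_{B,A}$. By Theorem 1.1(b), there are no $k$ disjoint paths from $A$ to $B$.

By Menger's theorem, at most $k-1$ vertices separate $A$ from $B$. Since $D$ is planar, a simple curve joins the gaps at the two ends of $A$ and meets the graph only in these vertices. ∎

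*Proof of Theorem 2.3.* The function $s(n,m)$ is nondecreasing in $n$. To see this, add an isolated node and pass to a small equivalent network. The component of the new node contains no other node, so it can be deleted.

We claim that for $n>m$,
$$s(n,m)\le s(n-1,m)+32n^2(n+1)^2+1.\tag{4.5}$$
We may assume the right side is finite. By Lemma 3.2, the responses realized with at most this many edges form a closed set.

Generic matrices are dense in $S_{n,m}$. Indeed, superimpose on a given network $m$ disjoint inner–outer paths and a well-connected graph on the inner nodes, turning crossings into vertices. Each genericity condition holds for some reweighted minor of the resulting graph. Hence both hold for Zariski-generic conductances on it. The original response is a limit of such responses. So it suffices to treat a network $G$ with generic response $\Lambda$.

Let $L_{12}$ be the response of a unit edge between the outer nodes $1$ and $2$. Choose the largest $\tau\ge0$ such that $\Lambda-\tau L_{12}$ is the response of a reweighted minor $G'$ of $G$. It exists by Lemma 3.2, because off-diagonal response entries are nonpositive.

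The response of $G'$ is still generic. Its differential is not onto, since otherwise $\tau$ could be increased. Apply Proposition 4.1 to $G'$, and project the curve to the annulus. There are two cases.

*Case 1: the curve reaches the inner circle.* It contains a simple arc across the annulus meeting at most $k-1$ vertices. Cut along this arc. We get a circular planar network with at most $n+m+2(k-1)\le2n+2k$ nodes.

*Case 2: it does not.* Put $r=\lceil k/n\rceil$. Continue the curve along the outer circle through $rn-k$ further nodes, so that it closes up. The closed curve has winding number $r$ and visits vertices at most $rn-1$ times.

Decompose it into simple closed curves. Each has winding number $0$ or $\pm1$, so at least $r$ have winding number $1$. One of these, say $\gamma$, visits at most $n-1$ vertices.

The part of $G'$ inside $\gamma$ is an $(n',m)$-network with $n'\le n-1$. Replace it by an equivalent network with at most $s(n-1,m)$ edges.

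If $\gamma$ does not touch the outer circle, join it to that circle by a simple arc contained in the projected curve. Cut the part outside $\gamma$ along this arc, and split it at any points where $\gamma$ touches the outer circle. We get circular planar networks with at most $n+(n-1)+2(k-1)\le2n+2k$ nodes in total.

In either case, apply Theorem 1.1(c) to the circular planar pieces and glue them back. This preserves the response, because it preserves the minimum energy of each piece for all values at its nodes. The new pieces have at most
$$\binom{2n+2k}{2}\le32n^2(n+1)^2$$
edges in total. Adding an edge of conductance $\tau$ between nodes $1$ and $2$, if $\tau>0$, restores $\Lambda$. This proves (4.5).

Since $32n^2(n+1)^2+1\le7\big((n+1)^5-n^5\big)$, summing (4.5) gives the stated inequality.

The graph $K_4$ embeds in the annulus with two vertices on each circle. Every response matrix with four nodes is realized on a subgraph of $K_4$, so $s(2,2)\le6$.

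Thus $S_{n,2}$ is the union of the response sets of finitely many graphs, which can be listed. It is closed by Lemma 3.2. It is semialgebraic, with decidable membership, by the Tarski–Seidenberg theorem. ∎

*Proof of Theorem 2.4.* Setting the rows of the extra nodes to zero reduces the statement to $S=S_{4,1}$. Call the inner node $z$, and use the ten coordinates $M_{ab}=-\Lambda_{ab}$, $a\ne b$. Put
$$f=M_{1z}M_{34}-M_{4z}M_{13},\qquad g=M_{1z}M_{23}-M_{2z}M_{13}.$$

First, no point of $S$ with positive coordinates has both $f<0$ and $g<0$. Otherwise, choose $t$ with
$$\frac{M_{1z}}{M_{13}}<t<\min\Big(\frac{M_{4z}}{M_{34}},\frac{M_{2z}}{M_{23}}\Big),$$
and let $u=x_z-tx_3$. This function vanishes at nodes $1,2,4$. By the choice of $t$, node $1$ has a neighbor where $u<0$, while nodes $2$ and $4$ have neighbors where $u>0$.

By the maximum principle, every component of $\{u>0\}$ contains $z$, and every component of $\{u<0\}$ contains $3$. We obtain disjoint paths from $1$ to $3$ and from $2$ to $4$, which is impossible in a disk.

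Next, $S$ contains all circular planar responses with $z$ inserted anywhere in the cyclic order $1,2,3,4$. We use Theorem 1.1(a) to produce two points.

- In the order $(1,2,z,3,4)$, give consecutive pairs the value $2$ and other pairs the value $1$. Then change $M_{34}$ to $1$. At this point $P$, the circular minor $f$ is zero, all other circular minors are positive, and $g=-1$. So near $P$, the set $S$ is exactly $\{f\ge0\}$.
- In the order $(1,2,3,4,z)$, use the same values and change $M_{4z}$ to $4$. At this point $Q$, all circular minors are positive and $f=0$. So $Q$ is an interior point of $S$.

The polynomial $f$ is irreducible and has nonzero gradient at $P$ and $Q$. Suppose $S$ is defined by inequalities on nonzero polynomials $p_i=f^{e_i}\tilde p_i$, where $f\nmid\tilde p_i$. Move $P$ and $Q$ slightly along $\{f=0\}$ so that no $\tilde p_i$ vanishes at either point.

Some $p_i$ must change sign at $P$, so its exponent $e_i$ is odd. Then $p_i$ also takes negative values arbitrarily near $Q$. This contradicts the fact that $Q$ is interior to $S$. ∎

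## 5. Open question for balanced annular networks

We have not proved that $s(m,m)$ is finite for $m\ge3$. Theorem 2.3 shows that this is the only remaining obstacle to a bounded realization theorem on the annulus. Our argument stops in Step 2: when $n=m$, the dimension count no longer produces a finitely supported solution. Is $s(m,m)$ finite for every $m$?

## References

1. Y. Alexandr, B. Burks, S. Chepuri and P. Commins, *Recovering conductances of resistor networks in a punctured disk*, arXiv:1812.01517.
2. J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
3. B. Bychkov, V. Gorbounov, A. Kazakov and D. Talalaev, *Electrical networks, Lagrangian Grassmannians and symplectic groups*, arXiv:2109.13952.
4. B. Bychkov, L. Guterman and A. Kazakov, *Electrical networks, Grassmannians, and cluster algebras*, arXiv:2607.09975.
5. H.-C. Chang, M. Cossarini and J. Erickson, *Lower bounds for electrical reduction on surfaces*, arXiv:1707.04683.
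6. Y. Colin de Verdière, I. Gitler and D. Vertigan, *Réseaux électriques planaires II*, Comment. Math. Helv. 71 (1996).
7. E. B. Curtis, D. Ingerman and J. A. Morrow, *Circular planar graphs and resistor networks*, Linear Algebra Appl. 283 (1998).
8. A. Doliwa, P. Grinevich, M. Nieszporski and P. M. Santini, *Integrable lattices and their sub-lattices: from the discrete Moutard (discrete Cauchy–Riemann) 4-point equation to the self-adjoint 5-point scheme*, arXiv:nlin/0410046.
9. P. Galashin, S. N. Karp and T. Lam, *The totally nonnegative Grassmannian is a ball*, Adv. Math. 397 (2022).
10. I. Gessel and G. Viennot, *Binomial determinants, paths, and hook length formulae*, Adv. Math. 58 (1985).
11. S. N. Karp, *Wronskians, total positivity, and real Schubert calculus*, Selecta Math. 30 (2024).
12. R. Kenyon, *The Laplacian on planar graphs and graphs on surfaces*, arXiv:1203.1256.
13. R. W. Kenyon and D. B. Wilson, *The space of circular planar electrical networks*, arXiv:1411.7425.
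14. T. Lai, *Proof of a conjecture of Kenyon and Wilson on semicontiguous minors*, arXiv:1507.02611.
15. T. Lam, *Electroid varieties and a compactification of the space of electrical networks*, Adv. Math. 338 (2018).
16. T. Lam and P. Pylyavskyy, *Inverse problem in cylindrical electrical networks*, arXiv:1104.4998.
17. J. J. C. Nimmo and W. K. Schief, *Superposition principles associated with the Moutard transformation*, Proc. R. Soc. Lond. A 453 (1997).
18. S. Oh, *Positroids and Schubert matroids*, J. Combin. Theory Ser. A 118 (2011).
19. A. Postnikov, *Total positivity, Grassmannians, and networks*, arXiv:math/0609764.
20. A. M. Whitney, *A reduction theorem for totally positive matrices*, J. Analyse Math. 2 (1952).
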